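\documentclass[aps,eqsecnum,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Gravitational Radiation from Collapsing Magnetized Dust:\\
Universal Polar Waveform and Energy Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how the polar gravitational waves from Oppenheimer-Snyder collapse depend on a large initial radius $r_{s0}$ and on a confined magnetic field, for every multipole $l\ge2$ and without assuming axisymmetry. In linearized general relativity we prove that, up to a relative error $O(M/r_{s0})$, the field and the initial deformation enter the whole signal, ringdown included, through one explicit amplitude. After rescaling, the signal converges to a nonzero universal waveform. The emitted energy grows as $(r_{s0}/M)^{2p}$, where $4p=1+\sqrt{(26l+1)/(2l+1)}$. A dipole field acts only through its toroidal energy minus $7/5$ of its poloidal energy. We also derive the limiting poloidal-to-toroidal ratios previously found numerically, and identify exactly which part of the field the waveform determines at finite radius.
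\end{abstract}
\maketitle

\section{Introduction}

A star that collapses to a black hole compresses its magnetic field, and the Maxwell stress deforms the star while it falls. The gravitational waves may therefore carry information on a field that is otherwise hidden. The simplest relativistic model of this process is a perturbation of the Oppenheimer-Snyder (OS) solution.

Cunningham, Price and Moncrief \cite{CPM} computed the polar waves from OS collapse without a magnetic source. Gundlach and Mart\'{\i}n-Garc\'{\i}a \cite{GM,MG} gave covariant perturbation equations and matching conditions. The matching was studied further in Refs.~\cite{MMV,BMSK}. Sotani, Yoshida and Kokkotas \cite{SYK} added a frozen-in field and computed the axial waves. Sotani \cite{S} (hereafter S09) treated the polar waves for $l=2$, two dipole profiles and $6M\le r_{s0}\le24M$. He found numerically that the emitted energy depends strongly on $r_{s0}$ and on the poloidal-to-toroidal ratio $\beta$, and can exceed the nonmagnetized value by orders of magnitude. Later work on nonspherical pressureless collapse includes $N$-body simulations \cite{Esc}. To our knowledge, no law for these dependences has been derived for collapse through the horizon.

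In this paper we derive such a law. With $\delta=M/r_{s0}$, the energy emitted in the mode $(l,m)$ as $\delta\to0$ is
\begin{equation}
E_{lm}\simeq C_l\,M\,\delta^{-2p}\Big(\varepsilon+\frac{2l+1}{3l}{\cal M}\Big)^2,
\qquad p=\frac14\Big(1+\sqrt{\frac{26l+1}{2l+1}}\Big).
\label{law}
\end{equation}
Here $\varepsilon$ is the initial deformation, ${\cal M}$ is a moment of the Maxwell stress, and $C_l>0$ depends only on $l$. The precise statement is Theorem 1.

The exponent $p$ belongs to the Newtonian instability of a falling uniform ball, which is classical \cite{LB,LMS}. So is the deformation of a star by its magnetic stress \cite{CF}. What is new is the proof that this one mode controls the full relativistic signal, with an error bound. This is not automatic, because interior density perturbations grow faster, and because the radiation leaves mainly when the Newtonian approximation has failed.

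Section II describes the model. Section III reduces it to two wave equations coupled by four ordinary differential equations. Section IV gives estimates that are uniform in $r_{s0}$, and Sec.~V compares the equations with known results. The theorems are proved in Sec.~VI, and we conclude in Sec.~VII. We set $c=G=M=1$, restoring $M$ in some results. The symbols $O(\cdot)$ and $\lesssim$ involve constants that depend only on $l$, and in Secs.~V and VI\,B on the chosen profiles.

\section{Basic Properties}

As in S09, the metric perturbation and the Maxwell stress are of the same small order, and the Einstein equations are linearized in both.

\subsection{Oppenheimer-Snyder Solution}

The interior metric is $R^2(-d\eta^2+d\chi^2+\sin^2\chi\,d\Omega_2^2)$ for $\chi\le\chi_0$, with $R\propto\cos^2(\eta/2)$ and $\sin^2\chi_0=2\delta$. The areal radius is $r=R\sin\chi$, and it equals $r_s$ on the surface $\Sigma$. The exterior is Schwarzschild, with $f=1-2/r$ and null coordinates $u=t-r_*$, $v=t+r_*$. We choose $t$ so that $\Sigma$ crosses the horizon at $v=0$.

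A dot is the derivative with respect to the proper time $\tau$ of the dust. A subscript $n$ is the derivative along the outward unit radial vector orthogonal to the dust velocity. We put
\begin{equation}
x=\chi/\chi_0,\quad a=R\chi_0,\quad c_0=\cos\chi_0,\quad w=(2/r_s)^{1/2},\quad \Omega=w/r_s .
\end{equation}
A prime is the derivative with respect to the slow time $s$, defined by $ds=\Omega\,d\tau$ and $s(0)=0$. With $\vartheta=\tanh(s/2)$,
\begin{equation}
r_s=\frac{r_{s0}}{\cosh^2(s/2)},\qquad w=\sqrt{2\delta}\cosh\frac s2,\qquad
U\equiv\frac{\dot R}{R}=-\Omega\vartheta,\qquad \Omega'=\frac32\vartheta\Omega .
\end{equation}

\subsection{Gauge-Invariant Variables}

We use real orthonormal harmonics $Y=Y_{lm}$ and write $L=l(l+1)$ and $\lambda=(l-1)(l+2)/2$. The polar gauge invariants \cite{GM} are a scalar $k$ and a tensor $k_{AB}$ on the time-radius plane. In the frame $(u^A,n^A)$ of the dust we set
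\begin{equation}
\zeta=k_{AB}n^An^B-k,\qquad \psi=-k_{AB}u^An^B .
\end{equation}

\subsection{Magnetic Fields}

A frozen-in field has a time-independent flux two-form in comoving coordinates. We take it to be the flux form of a divergence-free Euclidean vector field $\bm b$ on the unit ball $x\le1$. The physical field is then $\bm B=\bm b\,r_s^{-2}[1+O(\delta)]$. We assume that $\bm b$ vanishes at $x=1$, as in S09, and that the supremum $\|\bm b\|$ of $\bm b$ and its first two derivatives is finite. No symmetry is assumed. The relevant moment will be
\begin{equation}
{\cal M}=-\frac1{4\pi}\int b^ib^j\,\partial_i\partial_j(x^lY)\,d^3x .
\label{moment}
\end{equation}

In an orthonormal frame, write the polar $(l,m)$ part of the spatial Maxwell stress as
\[
T_{nn}=t_1Y,\qquad T_{na}=t_2Y_{:a},\qquad T_{ab}=t_3Y\gamma_{ab}+t_4\big(Y_{:ab}+\tfrac L2Y\gamma_{ab}\big),
\]
where $\gamma_{ab}$ is the metric of the unit sphere. Each $t_i$ is proportional to $R^{-4}$.

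\section{Perturbation Equations for Polar Parity}

\subsection{Interior Region}

For a general stress, the equations of Ref.~\cite{GM}, as written in Appendix A of S09, give
\begin{gather}
-\zeta_{\eta\eta}+\zeta_{\chi\chi}-\frac{2R_\eta}{R}\zeta_\eta-2\cot\chi\,\zeta_\chi-\frac{2\lambda}{\sin^2\chi}\zeta=-16\pi R^2{\cal Z},\label{zeta}\\
{\cal Z}=t_1-t_3-\tfrac L2t_4-2\hat\partial t_2+\hat\partial^2t_4,\qquad\hat\partial=\sin\chi\,\partial_\chi .\label{Zdef}
\end{gather}
The variables $k$ and $\psi$ then follow from ordinary differential equations in time. The stress and its first derivatives vanish on $\Sigma$, so the equation for $\psi$ there is
\begin{equation}
\zeta_n=-\dot\psi-2U\psi .\label{psi}
\end{equation}

Define the time-independent source $j(x)$ by $-16\pi{\cal Z}/r=\Omega^2j/a^2$. The quadrupole part of a constant Euclidean tensor has $(t_i)\propto(2,1,-1,1)$ and drops out of ${\cal Z}$. Hence ${\cal Z}=O(x)$ at the center, and $\|j\|\equiv\sup|j|\lesssim\|\bm b\|^2$.

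Up to corrections of relative order $\delta$, we have $\hat\partial=x\partial_x$, and integration by parts gives
\[
\int_0^1x^l{\cal Z}\,dx=\int_0^1x^l\big[t_1-t_3+2(l+1)t_2+\tfrac12(l+1)(l+2)t_4\big]dx .
\]
The Hessian of $x^lY$ has components $x^{l-2}\big(l(l-1),\,l-1,\,-l(l-1)/2,\,1\big)$ in the same basis. The right side is therefore $\int T^{ij}\partial_i\partial_j(x^lY)d^3x/[l(l-1)]$. Since $x^lY$ is harmonic, the magnetic pressure drops out, and
\begin{equation}
J\equiv\int_0^1x^{l+1}j\,dx=-\frac{8\pi{\cal M}}{l(l-1)}+O(\delta\|\bm b\|^2).\label{J}
\end{equation}

Next we introduce a potential for $\zeta$. Let
\[
{\cal D}=\partial_\tau^2+\tfrac12U\partial_\tau=\Omega^2(\partial_s^2+\vartheta\partial_s),\qquad
{\cal L}=-\partial_\eta^2+\partial_\chi^2-L/\sin^2\chi .
\]
Equation (\ref{zeta}) is equivalent to $[{\cal L}+\frac12\sec^2(\eta/2)](R^2\zeta/r)=R^2\Omega^2j/\chi_0^2$. Moreover $R^2{\cal D}=[\partial_\eta+\frac12\tan(\eta/2)]\partial_\eta$, and direct differentiation gives the Darboux identity
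\[
[{\cal L}+\tfrac12\sec^2(\eta/2)]\,R^2{\cal D}=R^2{\cal D}\,{\cal L}.
\]
The function $G=s\vartheta$ satisfies ${\cal D}G=\Omega^2$. We may therefore write
\begin{equation}
\zeta=r\,{\cal D}P,\qquad {\cal L}P=G\,j/\chi_0^2 .\label{P}
\end{equation}
Indeed, for time-symmetric data $\zeta_0$, choose $\dot P(0)=0$ and let $P(0)$ be the regular solution of
\begin{equation}
P_{nn}-LP/r^2=\zeta_0/r,\qquad P|_{x=1}=0 .\label{P0}
\end{equation}
If $P$ is continued by the first equation in (\ref{P}), the residual of the second is annihilated by ${\cal D}$ and has zero initial data. Hence it vanishes.

\subsection{Exterior Region}

Outside, the Zerilli-Moncrief function $\Psi$, normalized as in Refs.~\cite{LP,MP}, obeys
\begin{equation}
-\Psi_{tt}+\Psi_{r_*r_*}=fV\Psi,\qquad
V=\frac{2[\lambda^2(\lambda+1)+3\lambda^2/r+9\lambda/r^2+9/r^3]}{r^2\Lambda^2},\label{Zer}
\end{equation}
where $\Lambda=\lambda+3/r$. With $\sigma=\lambda/\Lambda$, the reconstruction formulas of Ref.~\cite{LP} take the covariant form
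\begin{equation}
k=r^{|A}\Psi_{|A}+\frac{\lambda(\lambda+1)+3\lambda/r+6/r^2}{r\Lambda}\Psi,\qquad
k_{AB}=\big[r\Psi_{|AB}+2\sigma r_{|(A}\Psi_{|B)}\big]^{\rm tracefree}.\label{rec}
\end{equation}
We call ${\cal N}(u)=\partial_u\Psi$ at future null infinity the news. The emitted energy is \cite{MP}
\begin{equation}
E_{lm}=\frac1{64\pi}\frac{(l+2)!}{(l-2)!}\,\|{\cal N}\|_2^2 .
\end{equation}

\subsection{Junction Conditions}

The quantities $k$, $\zeta$ and $\psi$, all taken in the frame of the dust, are continuous across $\Sigma$ \cite{MG}. Put $\Xi=r_sP_n$ and $\Theta=r_s\Psi_n$ on $\Sigma$. The surface is geodesic and has $r_n=c_0$. Using $\Psi_{|AB}n^An^B=\ddot\Psi+V\Psi$, we obtain from Eq.~(\ref{rec})
\begin{align}
\zeta/r&=\ddot\Psi+(1+\sigma)U\dot\Psi-\tfrac32\Omega^2(c_0\Theta/\Lambda+c_1\Psi),\label{zext}\\
-\psi&=\dot\Theta+\sigma c_0\dot\Psi-(1-\sigma)U\Theta ,
\end{align}
where $c_1=[\lambda(\lambda+1)+2\lambda/r+3/r^2]/\Lambda^2$. Inside, $\zeta/r={\cal D}P$ and $\zeta_n={\cal D}(\Xi+c_0P)$. Define
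\[
F=\Xi+c_0P,\qquad H=\Theta+\sigma c_0\Psi,\qquad \Delta=(1-\sigma)\vartheta\Theta-\sigma'c_0\Psi .
\]
Continuity of $\zeta$ and Eq.~(\ref{psi}) then become the exact conditions
\begin{equation}
\begin{split}
P''+\vartheta P'&=\Psi''+(\tfrac12-\sigma)\vartheta\Psi'-\tfrac32(c_0\Theta/\Lambda+c_1\Psi),\\
F''+\vartheta F'&=(\partial_s-\tfrac12\vartheta)(H'+\Delta).
\end{split}\label{junc}
\end{equation}
With $d_1=P-\Psi$ and $d_2=F-H$, their first-order form is
\begin{equation}
\begin{aligned}
d_1'&=e_1-\vartheta P+(\tfrac12-\sigma)\vartheta\Psi,&
e_1'&=\vartheta'P-[(\tfrac12-\sigma)\vartheta]'\Psi-\tfrac32(c_0\Theta/\Lambda+c_1\Psi),\\
d_2'&=e_2-\vartheta(F+\tfrac12H)+\Delta,&
e_2'&=\vartheta'(F+\tfrac12H)-\tfrac12\vartheta\Delta .
\end{aligned}\label{first}
\end{equation}
Time symmetry means $e_1=e_2=0$ at $s=0$.

Equations (\ref{P}), (\ref{Zer}) and (\ref{first}) form a closed system, which is well posed for data of finite energy (Appendix A). Every solution of the linearized problem solves it. Conversely, integrate the interior equations for $k$ and $\psi$ from data that are continuous at $\Sigma$. On $\Sigma$ these equations coincide with the exterior ones, so $k$ and $\psi$ remain continuous. The jump of $k_n$ then defines the displacement of the surface. The interior density perturbation does not appear in the closed system.

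\section{Analytical Procedure}

\subsection{Initial Data}

Let $n_l=16\pi/[(2l+1)l(l-1)]$. We call time-symmetric data $(\zeta_0,\Psi_0)$ \emph{admissible, with deformation $\varepsilon$ and size $K$}, if $X_0=\Psi_0-n_l\varepsilon(r_{s0}/r)^l$ and $\zeta_0$ satisfy
\begin{equation}
|X_0|+r|\partial_rX_0|\le K\delta,\qquad |\zeta_0|\le K\delta^2x,\qquad |\varepsilon|+\|\bm b\|^2\le K .\label{adm}
\end{equation}
Thus the data agree with a Newtonian multipole field up to post-Newtonian terms. Conformally flat data, for which $\zeta_0=0$, are admissible. So are the momentarily static data of S09 (Sec.~V). We define
\begin{equation}
{\cal A}=\varepsilon+\frac{2l+1}{3l}{\cal M}.
\end{equation}

\subsection{The Slow Variables}

Let $g$ be the regular solution of $g_{xx}-Lg/x^2=j$ with $g(1)=0$. Green's identity gives $g_x(1)=J$. We approximate $P$ and $\Psi$ by
\begin{equation}
\Phi=\gamma x^{l+1}+Gg\quad\text{(inside)},\qquad \Phi=\alpha(r_s/r)^l\quad\text{(outside)} .
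\end{equation}
Outside, functions on $\Sigma$ are regarded as functions of $t$. The coefficients are \emph{defined} by
\begin{equation}
d_1=\gamma-\alpha,\qquad d_2=(l+2)\gamma+GJ+(l-1)\alpha .\label{def}
\end{equation}

By the \emph{Newtonian system} we mean Eqs.~(\ref{first}) with the replacements
\begin{equation}
(P,\Xi,\Psi,\Theta)\to\big(\gamma,\,(l+1)\gamma+GJ,\,\alpha,\,-l\alpha\big),\label{repl}
\end{equation}
and with $\sigma=c_0=1$, $\Lambda=\lambda$, $c_1=(\lambda+1)/\lambda$, $\Delta=0$. By Eqs.~(\ref{junc}), it is equivalent to
\[
\gamma''+\vartheta\gamma'=\alpha''-\tfrac12\vartheta\alpha'-\frac{3l}{2(l+2)}\alpha,\qquad
(l+2)(\gamma''+\vartheta\gamma')+J=(1-l)(\alpha''-\tfrac12\vartheta\alpha').
\]
In terms of $\hat\alpha=\alpha-2J/(3l)$, $\hat\gamma=\gamma+GJ/(l+2)$ and $\kappa=3l/[2(2l+1)]$, this reads
\begin{equation}
\hat\alpha''-\tfrac12\vartheta\hat\alpha'=\kappa\hat\alpha,\qquad
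\hat\gamma''+\vartheta\hat\gamma'=-\frac{l-1}{l+2}\kappa\hat\alpha .\label{newt}
\end{equation}

For an exact solution, let $\alpha_1$ and $\gamma_1$ be the values that the Newtonian system assigns to $\alpha'$ and $\gamma'$ at the current $(d_i,e_i)$. Set
\[
z=\big(\hat\alpha,\ \alpha_1,\ \hat\gamma,\ \gamma_1+G'J/(l+2)\big),\qquad Z=|z|+(1+s)\|j\| .
\]
The map $(d_i,e_i)\mapsto z$ is affine. Its linear part and the inverse of that part are uniformly bounded.

Equations (\ref{newt}) have the form $z'={\sf A}(s)z$, with ${\sf A}={\sf A}_\infty+O(e^{-s})$. The eigenvalues of ${\sf A}_\infty$ are $p$, $0$, $\frac12-p$ and $-1$, where $p^2-p/2=\kappa$. They are distinct, because $1<p<(1+\sqrt{13})/4$. The Newtonian propagator from $s_1$ to $s$ is therefore $O(e^{p(s-s_1)})$. The even solution for $\hat\alpha$ is proportional to
\begin{equation}
{}_2F_1\big(-p,\,p-\tfrac12;\,\tfrac12;\,1-r_{s0}/r_s\big)\sim\Gamma_l\Big(\frac{r_{s0}}{r_s}\Big)^p,\qquad
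\Gamma_l=\frac{\sqrt\pi\,\Gamma(2p-\frac12)}{\Gamma(p-\frac12)\Gamma(p+\frac12)}>0 .\label{hyp}
\end{equation}

\subsection{The Remainder}

Inside the star, let $\partial_t$ mean $\partial_\tau$ at fixed $x$, and put $y=ax$ and ${\cal V}=L/r^2$. Outside, put $y=r_*$ and ${\cal V}=fV$. Define
\[
\Phi_1=\Omega(\gamma_1x^{l+1}+G'g)\quad\text{(inside)},\qquad
\Phi_1=\frac{f(r_s)\Omega}{c_0}(\alpha_1-l\vartheta\alpha)(r_s/r)^l\quad\text{(outside)} .
\]
Inside, let $X=P-\Phi$ and $\Pi=\partial_tP-\Phi_1$. Outside, use the same definitions with $\Psi$ in place of $P$. By Eq.~(\ref{def}), $X$ is continuous at $\Sigma$.

With $\xi=r/r_s$, we use a multiplier of Morawetz type, $h=\xi/[4(1+\xi)]$ inside and $h=\xi/[4(1+\xi)]+h_0$ outside. The constant $0<h_0<1/4$ is fixed below. The remainder is measured by
\begin{gather*}
\mathfrak e=\tfrac12(\Pi^2+X_y^2+{\cal V}X^2)+h\Pi X_y,\qquad {\cal E}=\int\mathfrak e\,dy,\qquad {\sf Y}=(r_s{\cal E})^{1/2},\\
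T=|X|_\Sigma+r_s\sum_\pm\big(|\Pi^\pm|+|X_y^\pm|\big).
\end{gather*}
The integral runs over a slice of constant $\tau$ inside, joined to a slice of constant $t$ outside. The signs $\pm$ denote the outer and inner limits on $\Sigma$.

\medskip\noindent\textbf{Lemma 1.} \emph{There is a radius $r_c$, depending only on $l$, with the following property. Let $0\le s_1\le s$ and $r_s(s)\ge r_c$. Let $z_N$ be the Newtonian solution with $z_N(s_1)=z(s_1)$, and let $Z^*(s)=\sup_{[s_1,s]}Z$. Then}
\begin{align}
|z-z_N|(s)&\lesssim e^{p(s-s_1)}\big[w(s)^2|z(s_1)|+{\sf Y}(s_1)+w(s_1)^2(1+s_1)\|j\|\big],\label{L1}\\
{\sf Y}(s)&\lesssim{\sf Y}(s_1)+w(s)^{3/2}Z^*(s).\label{L2}
\end{align}

\noindent\emph{Proof.} We take $r_c$ large, so that $w$ is small, and write $\varsigma=wT+w^2Z$.

\emph{Step 1: residuals.} On the outer side of $\Sigma$,
\[
\partial_\tau=(c_0/f)\partial_t+\dot r_s\partial_r,\qquad \partial_n=(\dot r_s/f)\partial_t+c_0\partial_r .
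\]
Here $|\dot r_s|\le w$, while $1-c_0$, $1-f$, $1-\sigma$ and $1-r_s/a$ are $O(w^2)$. Hence
\begin{equation}
\begin{aligned}
P&=\gamma+X,& \Xi&=(l+1)\gamma+GJ+r_sX_y^-+O(\varsigma),\\
\Psi&=\alpha+X,& \Theta&=-l\alpha+r_sX_y^++O(\varsigma).
\end{aligned}\label{bv}
\end{equation}
The coefficients in Eqs.~(\ref{first}) differ from their Newtonian values by $O(w^2)$. It follows that
\begin{equation}
z'={\sf A}z+O(T+w^2Z).\label{zeq}
\end{equation}
In particular, $\alpha'-\alpha_1$ and $\gamma'-\gamma_1$ are $O(T+w^2Z)$.

The field equations become
\begin{equation}
\partial_tX=\Pi-\nu,\qquad \partial_t\Pi=X_{yy}-{\cal V}X+S,\label{XPi}
\end{equation}
with an additional term $-U\Pi$ in the second equation inside the star. Here $\nu=\partial_t\Phi-\Phi_1$. The source is $S=\Phi_{yy}-{\cal V}\Phi-\partial_t\Phi_1$, with the additional terms $-U\Phi_1-Gj/a^2$ inside.

Inside we have $\Phi_{xx}-L\Phi/x^2=Gj$ and $r^{-2}-(ax)^{-2}=O(\Omega^2)$. Outside we have $(\partial_y^2-{\cal V})r^{-l}=O(r^{-l-3})$. With Eq.~(\ref{zeq}) and $l\ge2$, these give
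\begin{equation}
r_s^2\big(|S|+|\nu_y|+|\nu|/r\big)\lesssim\varsigma\,(1+\xi)^{-2}.\label{res}
\end{equation}
Inserting Eqs.~(\ref{bv}) in the definition $d_2=F-H$ and comparing with Eq.~(\ref{def}) bounds the jump of $X_y$. Differentiating $X^+=X^-$ along $\Sigma$ bounds the jump of $\Pi$. The result is
\begin{equation}
r_s|X_y^+-X_y^-|+r_s|\Pi^+-\Pi^-|\lesssim\varsigma .\label{jump}
\end{equation}

\emph{Step 2: energy.} Let ${\cal F}=\Pi X_y+\frac12h(\Pi^2+X_y^2-{\cal V}X^2)$. Equations (\ref{XPi}) imply
\begin{equation}
\partial_t\mathfrak e-\partial_y{\cal F}+\tfrac12h_y(\Pi^2+X_y^2)-\tfrac12(h{\cal V})_yX^2
=h_t\Pi X_y+S(\Pi+hX_y)-\nu_y(X_y+h\Pi)-{\cal V}X\nu .\label{ident}
\end{equation}
Inside there are additional terms $O(\Omega\mathfrak e)$, due to the time dependence of $a$.

The integral of the last two terms on the left is bounded below by a positive multiple of
\[
{\cal I}=r_s^{-1}\int(1+\xi)^{-2}\big(\Pi^2+X_y^2+X^2/r^2\big)\,dy .
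\]
The multiple is independent of $h_0$, because ${\cal V}$ decreases outside the star.

The flux ${\cal F}$ vanishes at the center and at infinity. By Eq.~(\ref{jump}), the contribution of $\Sigma$ to $\dot{\cal E}$, including its motion, is
\[
-\tfrac12h_0\big(\Pi^2+X_y^2-{\cal V}X^2\big)+O(T\varsigma/r_s^2).
\]
The trace inequality on $1\le\xi\le2$ gives $|X|_\Sigma^2\lesssim r_s^2{\cal I}$. We fix $h_0$ small enough that the term $h_0{\cal V}X^2$ is absorbed by ${\cal I}$. The bulk and surface terms together then control ${\cal I}+T^2/r_s^2$, up to $O(\varsigma^2/r_s^2)$.

For any $\epsilon>0$, Eq.~(\ref{res}) bounds the integral of the terms containing $S$ and $\nu$ by $\epsilon{\cal I}+C_\epsilon\varsigma^2/r_s^2$. Outside,
\[
|h_t|\lesssim\frac{w}{r_s(1+\xi)}\le\frac1{r_s}\Big[\frac{\epsilon}{(1+\xi)^2}+\frac{w^2}{\epsilon}\Big].
\]
The interior terms $O(\Omega\mathfrak e)$ integrate to $O(w{\cal I})$. Choosing first $\epsilon$ and then $w$ small, we obtain, for some $c>0$,
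\[
r_s^2\dot{\cal E}+cT^2\lesssim w^2r_s{\cal E}+w^4Z^2 .
\]
Since $r_s$ decreases, this gives $({\sf Y}^2)'+cT^2/w\lesssim w{\sf Y}^2+w^3Z^2$. Now $\int_0^sw^i\,ds\lesssim w(s)^i$ for $i=1,2,3$. Gronwall's inequality therefore yields
\begin{equation}
{\sf Y}(s)^2+\int_{s_1}^s\frac{T^2}{w}\,ds\lesssim{\sf Y}(s_1)^2+w(s)^3Z^*(s)^2 .\label{gron}
\end{equation}
This proves Eq.~(\ref{L2}).

\emph{Step 3: the slow variables.} Divide $[s_1,s]$ into intervals of length at most one, with right ends $\tilde s=s,s-1,\dots$. By Eq.~(\ref{gron}) and the Cauchy-Schwarz inequality, the integral of $T+w^2Z$ over such an interval is $\lesssim{\sf Y}(s_1)+w(\tilde s)^2Z^*(\tilde s)$.

Let $D$ be the supremum of $e^{-p(\,\cdot\,-s_1)}|z-z_N|$ on $[s_1,s]$. Then
\[
Z^*(\tilde s)\lesssim e^{p(\tilde s-s_1)}(|z(s_1)|+D)+(1+\tilde s)\|j\| .
\]
We have $\sum w(\tilde s)^2\lesssim w(s)^2$. Because $w(\tilde s)^2\le w(s_1)^2e^{\tilde s-s_1}$ and $p>1$, we also have
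\[
\sum e^{-p(\tilde s-s_1)}w(\tilde s)^2(1+\tilde s)\lesssim w(s_1)^2(1+s_1).
\]
Duhamel's formula for Eq.~(\ref{zeq}), applied at each time in $[s_1,s]$, now gives
\[
D\lesssim{\sf Y}(s_1)+w(s)^2(|z(s_1)|+D)+w(s_1)^2(1+s_1)\|j\| .
\]
For small $w$ the term in $D$ on the right is absorbed, which proves Eq.~(\ref{L1}). $\square$

\subsection{The Strong-Field Stage}

A \emph{state} consists of the Cauchy data of $P$ and $\Psi$ together with $(d_i,e_i)$. Equivalently, it is given by $(z,X,\Pi)$ and $j$. We include the value $\delta=0$, which is marginally bound collapse, with $c_0=\vartheta=1$ and $a=r_s$.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix a large $r_1$ and let $0\le\delta\le1/(2r_1)$. A state at $r_s=r_1$ determines a unique solution, and $\|{\cal N}\|_2\le C(r_1)(Z+{\sf Y})$, with the right side evaluated at $r_1$. For $j=0$, the solution in the energy norm and ${\cal N}$ in $L^2$ depend continuously on the state and on $\delta$.}

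\medskip\noindent The proof is in Appendix A.

\section{Consistency Tests}

In the Newtonian limit, a mass multipole $Q=\int\rho\,r^lY\,dV$ produces $k=8\pi Q/[(2l+1)r^{l+1}]$. By Eq.~(\ref{rec}), this corresponds to $\Psi=n_lQ/r^l$. Thus $\varepsilon$ is the initial value of $q=Q/(Mr_s^l)$. Equations (\ref{J}) and (\ref{newt}) become
\begin{equation}
\ddot q+2U\dot q=\frac{M}{r_s^3}\Big(\frac{3l}{2l+1}\,q+{\cal M}\Big).
\end{equation}
This is the Newtonian equation for the deformation of a falling uniform ball. The last term is the virial $\int T^{ij}\partial_i\partial_j(r^lY)\,dV$, divided by $Mr_s^l$.

A second test is Table I of S09. Its dipole fields are described by
\[
b_2={\cal B}_2\sin^2\!\chi\,\bar b_2(x),\qquad b_3={\cal B}_3\sin^3\!\chi\,\bar b_3(x),\qquad\beta={\cal B}_2/{\cal B}_3 .
\]
In the flat limit, up to a common factor and signs,
\[
B_r=\frac{b_2\cos\theta}{\chi^2},\qquad B_\theta=-\frac{\partial_\chi b_2\,\sin\theta}{2\chi},\qquad B_\phi=\frac{b_3\sin\theta}{\chi}.
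\]
Angular integration and one radial integration by parts give $\int B_z^2\,dV=\frac45\int(B_r^2+B_\theta^2)\,dV$. Hence, for $(l,m)=(2,0)$,
\begin{equation}
{\cal M}=\sqrt{\frac5\pi}\,\frac{r_{s0}}{M^2}\Big(E_t-\frac75E_p\Big),\label{dip}
\end{equation}
where $E_t$ and $E_p$ are the initial toroidal and poloidal energies, computed in flat space.

S09 takes $\Psi_0$ to be static, and fixes ${\cal B}_3$ by requiring $\zeta_0$ and its normal derivative to be continuous. Its interior equation for $\omega=\zeta_0/r$ has the form
\[
\omega_{xx}-6\omega/x^2+O(\delta)\,\omega=\Omega^2j .
\]
Apply Eq.~(\ref{zext}) to the static solution and to geodesics at their turning points. This gives $\omega=\Psi_0[1+O(1/r)]/(2r^3)$ outside, so that $\omega\propto r^{-5}$ to leading order. The interior equation then implies the bound (\ref{adm}) on $\zeta_0$.

Green's identity gives $\omega_x(1)-3\omega(1)=\Omega^2[J+O(K\delta)]$. Smooth matching therefore requires $J=-2\Psi_0(r_{s0})+O(K\delta)$, that is,
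\begin{equation}
{\cal M}=\tfrac45\varepsilon+O(K\delta).\label{match}
\end{equation}
The source $j$ is linear in ${\cal B}_2^2$ and ${\cal B}_3^2$, with no cross term. At fixed $\varepsilon>0$, the exact matching condition thus has the form
\begin{equation}
{\cal B}_3^2\propto(\beta_{\max}^2-\beta^2)^{-1}.\label{pole}
\end{equation}
By Eq.~(\ref{dip}), $\beta_{\max}$ is the ratio at which $E_t=\frac75E_p$, up to relative order $\delta$:
\begin{equation}
\beta_{\max}=\frac{2M}{r_{s0}}\left[\frac{20\int_0^1x^6\,\bar b_3^2\,dx}{7\int_0^1x^4(\partial_x\bar b_2)^2dx}\right]^{1/2}[1+O(\delta)].\label{bmax}
\end{equation}

The profiles of S09 are (I) $(1-x^2)^2$ and (II) $16x^4(1-x^2)^2$. For these, the upper integral equals $0.002842$ and $0.04201$, and the lower one equals $0.1847$ and $2.790$. Table~\ref{tab} shows that Eq.~(\ref{bmax}), which has no free parameter, agrees with the published values to a few percent.

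\begin{table}[htbp]
\caption{The leading term of Eq.~(\ref{bmax}), with the numerical values of S09 in parentheses.}\label{tab}
\begin{tabular}{cc|ccc}
\hline\hline
$b_2$&$b_3$&$\beta_{\max}r_{s0}/M$&$r_{s0}=12M$&$r_{s0}=24M$\\ \hline
I&I&0.419&0.0349 (0.035)&0.0175 (0.017)\\
I&II&1.612&0.134 (0.13)&0.0672 (0.067)\\
II&I&0.108&0.0090 (0.0094)&0.0045 (0.0046)\\
II&II&0.415&0.0346 (0.035)&0.0173 (0.017)\\
\hline\hline
\end{tabular}
\end{table}

\section{Gravitational Radiation from the OS Solution}

\subsection{General Magnetic Fields}

Let $W_\delta$ be $\delta^p$ times the news produced by $\bm b=0$, $\zeta_0=0$ and $\Psi_0=n_l(r_{s0}/r)^l$. This function depends only on $l$ and $\delta$.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $l\ge2$.}

\emph{(a) For all sufficiently small $\delta$, all confined fields and all admissible data,}
\begin{equation}
\big\|\delta^p{\cal N}-{\cal A}W_\delta\big\|_2\lesssim K\delta .\label{main}
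\end{equation}

\emph{(b) As $\delta\to0$, $W_\delta$ converges in $L^2$ to a nonzero function $W_0$.}

\emph{Consequently $E_{lm}=M\delta^{-2p}[C_l{\cal A}^2+o(1)K^2]$, where $C_l=(l+2)!\,\|W_0\|_2^2/[64\pi(l-2)!]>0$.}

\medskip\noindent\emph{Proof.} For admissible data, Eq.~(\ref{P0}) shows that the initial values of $\Xi$ and $(\int P_x^2dx)^{1/2}$ are $O(K\delta)$. Equation (\ref{def}) then gives $\alpha=n_l\varepsilon+O(K\delta)$ and $\gamma=O(K\delta)$. Also $\alpha_1=\gamma_1=\Pi=0$ initially. By Eq.~(\ref{J}), $-2J/(3l)=n_l(2l+1){\cal M}/(3l)+O(K\delta)$. Therefore
\begin{equation}
z(0)=(n_l{\cal A},0,0,0)+O(K\delta),\qquad{\sf Y}(0)=O(K\delta).\label{init}
\end{equation}

(a) Subtract ${\cal A}$ times the solution that defines $W_\delta$. By linearity, it suffices to treat ${\cal A}=0$. Lemma 1 with $s_1=0$ then gives
\[
Z+{\sf Y}\lesssim K\delta e^{ps}+K(1+s).
\]
At $r_s=r_c$ we have $e^s\lesssim1/\delta$. Since $p>1$, the right side is $O(K\delta^{1-p})$ there. Lemma 2 with $r_1=r_c$ proves Eq.~(\ref{main}).

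(b) Now $j=0$. Let $z_\infty$ be the eigenvector of ${\sf A}_\infty$ for the eigenvalue $p$, with first component one. Fix $r_1\ge r_c$. By Eqs.~(\ref{hyp}) and (\ref{init}), $\delta^pz_N\to n_l\Gamma_lr_1^{-p}z_\infty$ at $r_s=r_1$ as $\delta\to0$. Lemma 1 then gives, at that radius,
\begin{equation}
\limsup_{\delta\to0}\big(|\delta^pz-n_l\Gamma_lr_1^{-p}z_\infty|+\delta^p{\sf Y}\big)\lesssim r_1^{-p-3/4}.\label{near}
\end{equation}

Let $W_\delta^{(r_1)}$ be the news produced by the state $z=n_l\Gamma_lr_1^{-p}z_\infty$, $X=\Pi=0$ at $r_1$. Apply Lemma 1 between $r_1$ and $r_c$, and Lemma 2 afterwards. This shows that the map from a state at $r_1$ to its news has norm $O(r_1^p)$, uniformly for small $\delta$. By Lemma 2, $W^{(r_1)}_\delta\to W_0^{(r_1)}$. Hence
\[
\limsup_{\delta\to0}\|W_\delta-W_0^{(r_1)}\|_2\lesssim r_1^{-3/4}.
\]
Since $r_1$ is arbitrary, $W_\delta$ is a Cauchy family and has a limit $W_0$.

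The same argument applies to the state at any fixed $r_s$. It produces a limiting solution $\Psi_\infty$ on the marginally bound background, whose news is $W_0$. By Eq.~(\ref{near}), as $t\to-\infty$,
\begin{equation}
\Psi_\infty|_\Sigma=n_l\Gamma_l\,r_s^{-p}[1+o(1)],\qquad\text{exterior energy}=O(r_s^{-2p-1}).\label{anc}
\end{equation}
Appendix B shows that such a solution cannot have zero news. $\square$

\subsection{Poloidal and Toroidal Dipole Fields}

For $l=2$ we have $2p=(1+\sqrt{53/5})/2\simeq2.128$. Consider an initially undeformed star with a fixed dipole field $\bm b$ such that $E_t\ne\frac75E_p$. Theorem 1 and Eq.~(\ref{dip}) give
\begin{equation}
E_{20}\sim\frac{125}{36\pi}\,C_2M\Big(\frac{r_{s0}}M\Big)^{2p}\left[\frac{r_{s0}(E_t-\frac75E_p)}{M^2}\right]^2 .
\end{equation}
At $E_t=\frac75E_p$ the leading signal cancels, and Eq.~(\ref{main}) shows that the energy is smaller by a factor $O(\delta^2)$.

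For a deformed star, the field multiplies the energy by $[1+5{\cal M}/(6\varepsilon)]^2$ in the limit $\delta\to0$. It can therefore suppress the radiation as well as enhance it by any factor.

In the normalization of S09, the quadrupole moment is fixed, so $\varepsilon\propto\delta^2$, and the field strength is tied to $\varepsilon$ by Eq.~(\ref{match}). This gives ${\cal A}=\frac53\varepsilon+O(K\delta)$. By Eq.~(\ref{pole}), $K\lesssim\varepsilon/(1-\beta^2/\beta_{\max}^2)$. Let $E^{(0)}$ be the energy emitted without a field, for the same exterior data. Then
\begin{equation}
E^{(0)}\propto r_{s0}^{\,2p-4}\simeq r_{s0}^{-1.872}\quad(r_{s0}\to\infty),\qquad
\Big(\frac{E}{E^{(0)}}\Big)^{1/2}=\frac53+O\Big(\frac{\delta}{1-\beta^2/\beta_{\max}^2}\Big).
\end{equation}
This accounts for the near independence of the toroidal profile observed in S09. It also shows that, at large radius, an enhancement by orders of magnitude requires $1-\beta^2/\beta_{\max}^2=O(\delta)$. In that range the normalization makes the field strength diverge.

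Two findings of S09 do not persist as $r_{s0}\to\infty$. One is the fit $E^{(0)}\propto r_{s0}^{-3}$. The other is the growing difference between toroidal and nonmagnetized waveforms. We have not evaluated the constants in Theorem 1, so we cannot say whether these are effects of finite radius. We note that the junction conditions printed in S09 equate comoving and static components of $k_{AB}$ without the boost required by Ref.~\cite{MG}. The boost contributes at leading order in Eq.~(\ref{zext}). It is trivial on the initial slice, so Table~\ref{tab} is unaffected.

\subsection{Information on the Inner Profile}

By Theorem 1, any information on the field beyond ${\cal M}$ is suppressed by $M/r_{s0}$. It is nevertheless present. The following exact statement adapts a standard argument for inverse source problems \cite{Yam}.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $r_{s0}>2M$, and evolve two confined fields from the same $(\zeta_0,\Psi_0)$. They give the same news in the mode $(l,m)$ if and only if their functions $j$ agree for $\chi>3\chi_0-\pi$. This range covers the whole star exactly when $r_{s0}\ge8M/3$.}

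\medskip\noindent\emph{Proof.} Consider the difference of the two solutions. The surface crosses the horizon at $\eta_H=\pi-2\chi_0$. A source in $\chi\le\chi_0-\eta_H=3\chi_0-\pi$ cannot influence $\Sigma$ before that time, which proves sufficiency.

Conversely, suppose that the news vanishes. By causality, $\Psi=0$ before the first outgoing ray $u_0$ from the surface. Therefore
\[
\Psi(u,v)=\frac14\int_{u_0}^ud\bar u\int_v^\infty{\cal V}\Psi\,d\bar v .
\]
Since ${\cal V}$ is integrable in $v$, Gronwall's inequality gives $\Psi=0$ in the vacuum region outside the horizon. Equations (\ref{junc}) then give $P=\Xi=0$ on $\Sigma$ for $\eta<\eta_H$.

Let $\phi$ solve ${\cal L}\phi=0$, with $\phi=0$ on $\Sigma$, $\phi(0)=0$ and $\phi_\eta(0)=j/\chi_0^2$. Regard $G$ as a function of $\eta$. By Duhamel's formula,
\[
P=-\int_0^\eta G(\eta-\bar\eta)\phi(\bar\eta)\,d\bar\eta .
\]
We have $G=\eta^2/2+O(\eta^4)$. Differentiating $\Xi=0$ three times thus gives a homogeneous Volterra equation of the second kind, so $\phi_\chi=0$ on $\Sigma$.

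Since $\phi$ is odd in $\eta$, its Cauchy data vanish on $\Sigma$ for $|\eta|<\eta_H$. Solving the wave equation inward in $\chi$ gives $\phi=0$ for $|\eta|+\chi_0-\chi<\eta_H$. Hence $j=0$ for $\chi>3\chi_0-\pi$. Finally, $\chi_0\le\pi/3$ is equivalent to $r_{s0}\ge8M/3$. $\square$

\medskip
For a toroidal dipole field, $t_1=-t_4$, $t_2=t_3=0$ and $t_4\propto b_3^2/\sin^2\chi$. Then ${\cal Z}=(\hat\partial^2-4)t_4$, with $t_4=\hat\partial t_4=0$ on $\Sigma$. For $r_{s0}\ge8M/3$ and known gravitational data, the waveform therefore determines $|b_3|$ throughout the star.

\section{Conclusion}

We have shown that the polar radiation from a large magnetized dust sphere has one universal shape for each $l$. Its amplitude is $\delta^{-p}[\varepsilon+(2l+1){\cal M}/(3l)]$. This gives the dependence on the initial radius and on the magnetic geometry for all multipoles and all confined fields. For dipole fields, the critical configuration is $E_t=\frac75E_p$, which explains the limiting ratios of S09. The rest of the source function $j$ is recorded in the waveform, but only at relative order $M/r_{s0}$.

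The results concern the linearized equations, so the perturbation amplitude must tend to zero before the radius tends to infinity. We have proved that $C_l$ is finite and positive, but have not computed it. One numerical evolution on the marginally bound background would supply $W_0$, and with it the leading signal for every confined field. Pressure and fields that extend outside the star remain to be included.

\appendix
\section{Proof of Lemma 2}

Continue the background slightly inside the horizon. Foliate the exterior by spacelike slices that start at constant $t$ and agree with slices of constant $t$ at large $r$. Choose the last slice to cross the horizon and to be independent of $\delta$ in $r\ge2$. Use coordinates in which $\Sigma$ is at rest.

The time interval is now compact, and the coefficients depend continuously on $\delta$, including at $\delta=0$. The singular term $L/(ax)^2$ is positive and is included in the energy. Its difference from $L/r^2$ is bounded.

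First regard the jumps $\dot P-\dot\Psi$ and $P_n-\Psi_n$ as given $L^2$ functions on $\Sigma$. They express the two characteristic derivatives that leave $\Sigma$ in terms of the two that arrive. This is the standard strongly well-posed boundary problem in one space dimension \cite{KL}. Its estimate is obtained by weighting the arriving derivatives more heavily near $\Sigma$ in the energy integral. It bounds the energy, and the $L^2$ norms of all four traces, by the initial energy, the source and the $L^2$ norms of the jumps.

In our problem the jumps are $\Omega d_1'$ and $(d_2-c_0P+\sigma c_0\Psi)/r_s$. By Eqs.~(\ref{first}), they are linear in $(d_i,e_i,P,\Psi)$ and contain no derivatives of the fields. On a time interval of length $\epsilon$, their $L^2$ norms are therefore $O(\epsilon^{1/2})$ times the supremum of the norm of the state. The change of $(d_i,e_i)$ is $O(\epsilon^{1/2})$ times the $L^2$ norms of the traces.

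Iteration thus converges on short intervals, uniformly in $\delta$. Repeating it gives existence, uniqueness and the bound on the last slice. For fixed $\delta>0$, the same argument applies from $\tau=0$. Conservation of the Killing energy bounds $\|{\cal N}\|_2$ by the energy norm on the last slice.

The estimate also holds with inhomogeneous terms in all the equations. A finite-energy solution is a limit of smooth functions whose residuals tend to zero \cite{KL}. This justifies the use of Eq.~(\ref{ident}) for such solutions. Inserting one of these smooth functions in the equations for a nearby $\delta$ changes its residual by $o(1)$. Continuity in $\delta$ follows.

\section{The Limiting News Is Not Zero}

Suppose that $W_0=0$. Then $\Psi_\infty$ and all its time translates have zero news, and by Eq.~(\ref{anc}) their energy tends to zero as $t\to-\infty$. Their energy on the slices of the cone ${\cal K}_\rho=\{r_*>|t|+\rho\}$ therefore tends to zero in both time directions. We call such solutions nonradiative. Since $r_s\sim|t|^{2/3}$, the cone lies outside the star for large $\rho$.

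\emph{Step 1: finite dimension.} We use Theorem 2 of Kenig, Lawrie, Liu and Schlag \cite{KLLS}, their main theorem. It concerns radial finite-energy free waves in odd dimension $d$. It states that the larger of the two limiting energies in $r>|t|+\rho$ is at least half the squared distance of the data, in $\dot H^1\times L^2(r>\rho)$, from an explicit subspace of dimension $[(d+2)/4]+[d/4]$.

For $d=2l+3$, this dimension is $l+1$. Multiplication by $r_*^{l+1}$ turns the free wave equation into Eq.~(\ref{Zer}) with potential $L/r_*^2$. The two energy norms are equivalent, uniformly in $\rho$.

The Zerilli potential differs from $L/r_*^2$ by $O(r_*^{-3}\ln r_*)$. By Duhamel's formula, the two evolutions of the same data differ in ${\cal K}_\rho$ by $O(\rho^{-1}\ln\rho)$ times the norm of the data. For large $\rho$, orthogonal projection onto the subspace is therefore injective on nonradiative data. Hence any $l+2$ translates of $\Psi_\infty$ are linearly dependent on some cone.

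\emph{Step 2: continuation.} Let $\phi$ be a combination of translates that vanishes on ${\cal K}_\rho=\{u<-\rho,\ v>\rho\}$. Bounded energy gives $|\phi|\lesssim r^{1/2}$ at large $r$, so ${\cal V}\phi$ is integrable along null rays. There is no radiation at either null infinity. Integrating $4\phi_{uv}=-{\cal V}\phi$ gives
\[
\phi=\frac14\int_{-\rho}^ud\bar u\int_v^\infty{\cal V}\phi\,d\bar v\quad(v\ge\rho),\qquad
\phi=\frac14\int_v^\rho d\bar v\int_{-\infty}^u{\cal V}\phi\,d\bar u\quad(u\le-\rho).
\]
Gronwall's inequality makes $\phi$ vanish in both regions. Uniqueness for the characteristic initial value problem then gives $\phi=0$ wherever all the translates are defined.

\emph{Step 3: polynomial time dependence.} Time translations thus act as a continuous group on a finite-dimensional space of nonradiative solutions. Each eigenvalue $\mu$ of the generator yields a nonzero solution $e^{\mu t}\varphi(r)$ in this space. If $\mu\ne0$, then $\varphi$ behaves as a combination of $e^{\pm\mu r_*}$ at infinity. For imaginary $\mu$, the energy is infinite. Otherwise, finite energy selects $e^{\mu u}$ or $e^{\mu v}$, and these radiate. The generator is therefore nilpotent, and $\Psi_\infty=\sum_{i=0}^Nt^i\varphi_i(r)$.

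\emph{Step 4: contradiction.} The coefficients satisfy
\[
(\partial_{r_*}^2-{\cal V})\varphi_i=(i+1)(i+2)\varphi_{i+2}.
\]
Infinity is a regular singular point, with the integer exponents $-l$ and $l+1$. Each $\varphi_i$ is thus a polynomial in $\ln r$ with coefficients meromorphic at infinity.

On the marginally bound surface, $dt/dr=-(r/2)^{1/2}/f$. So $t$ is a constant plus $r^{3/2}$ times a function analytic in $1/r$. It follows that $\Psi_\infty|_\Sigma$ either vanishes for large $r_s$, or is asymptotic to a nonzero multiple of $r_s^{n/2}(\ln r_s)^{n'}$ with integers $n$ and $n'$. This contradicts Eq.~(\ref{anc}), because $1<p<3/2$. Hence $W_0\ne0$.

\end{document}
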